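# CLUSTER SEPARABILITY AND LOCALITY OF THE CURRENT OPERATOR FOR INTERACTING SYSTEMS IN FRONT-FORM DYNAMICS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The electromagnetic current of a composite system should be Poincaré, ${\cal P}$ and ${\cal T}$ covariant, Hermitian, conserved and correctly normalized. Lev, Pace and Salmè met these conditions in front-form dynamics, leaving cluster separability and locality open. Here a current is constructed in closed form by averaging a kinematically covariant operator over the orientations of the null plane. For smooth short-range dynamics it meets all the above conditions and is cluster separable. Its matrix elements have no kinematical singularities, and its commutator decreases faster than any power of the spatial distance. The assumptions on the dynamics are verified for two-body Bakamjian–Thomas models with Schwartz-class interactions. It is also proved, for arbitrary interactions, that strict locality is out of reach: a local current which creates nothing far from the system is zero.

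**Pacs:** 11.40.-q, 11.30.Cp, 11.10.Cd, 13.40.Gp

## 1 Introduction

Electron scattering on hadrons and light nuclei is often analysed with Hamiltonian models which are exactly Poincaré invariant but have a fixed number of constituents. The Hamiltonian of such a model does not determine the electromagnetic current $J^\mu(x)$. One would therefore like to know which general properties of the field-theoretical current can be retained, and how a current having them is built from the interaction.

Two examples show what is at stake. In elastic scattering on the deuteron the one-body $J^+$ violates the angular condition, so that two-body terms are unavoidable. These terms should act only while the nucleons are close to each other, which is the requirement of cluster separability. In Compton and deep inelastic scattering the central object is

$$\int e^{iq\cdot x}\,\langle P|[J^\mu(x),J^\nu(0)]|P\rangle\, d^4x . \tag{1}$$

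Dispersion relations rest on the vanishing of the commutator at space-like $x$, which is the requirement of locality.

In Ref. [1] Lev, Pace and Salmè expressed the front-form current through auxiliary operators defined in a Breit frame, with the momenta $\pm K$ along the $z$ axis. Poincaré covariance then reduces to covariance under rotations about that axis. Hermiticity, discrete symmetries, conservation and charge normalization can be imposed as well. The authors pointed out that this guarantees neither cluster separability nor locality, and they left open whether local solutions exist. Their conditions also do not control the approach to $K=0$. For instance, they allow a spin-zero form factor $e+cK$, whose charge radius is infinite.

Cluster separability was treated earlier by Lev [2], in the sense that the current becomes additive when the interactions between subsystems are switched off. He used the point form and the packing operators of Ref. [3], and transferred the result to the other forms. More recently Polyzou [4] obtained currents by minimal substitution in the Weyl representation of the Hamiltonian. Conserved front-form currents have also been derived by reduction of Bethe–Salpeter models [5]. We know of no construction for Hamiltonian models in which the range of the many-body terms and of the commutator is estimated.

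As for locality, the no-go theorems of Halvorson and Clifton [6], recently reexamined in Ref. [7], concern additive localization or number operators. They do not apply to a current, which has no definite sign. Closer to our problem is the reconstruction of a vacuum from a positive-energy representation, studied by Borchers [8]. It was carried out by Buchholz and Fredenhagen [9] for an isolated mass shell, and by Buchholz and Wanzenberg [10] under a condition of time-like asymptotic commutativity.

The aim of this paper is to treat both questions left open in Ref. [1]. The first result is an explicit current which has all the properties obtained there. It is moreover cluster separable, free of kinematical singularities, and local up to tails that decrease faster than any power. The second result is that such tails cannot be removed, whatever the interaction. Its proof needs no mass gap, irreducibility or asymptotic condition in time.

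Some ingredients are borrowed. The exchange term of Sect. 4 is a front-form version of the straight-line prescriptions of Ref. [11]. The dependence of a current on the orientation of the null plane is the basic tool of explicitly covariant light-front dynamics [12]. Integrals over a null direction, with a weight of the kind used in Sect. 5, occur in Desplanques's treatment of two-body form factors [13]. Bounds on spatial fluctuations obtained from locality and positive energy go back to Buchholz [14], although the bound of Sect. 8 is different.

Sects. 2 and 3 fix the formalism and the class of dynamics. The current is constructed in Sects. 4–6, and its matrix elements and commutators are studied in Sect. 7. Strict locality is discussed in Sect. 8, and Sect. 9 contains the conclusions. Two appendices supply technical proofs.

## 2 General formalism

We write $p^\pm=(p^0\pm p^z)/\sqrt2$ and $\tilde p=(p^+,{\bf p}_\perp)$. Let $P$ be the four-momentum, $M=(P^2)^{1/2}$ the mass, and $U(x)=e^{iP\cdot x}$. Let $U(l)$ represent $l\in SL(2,C)$, with Lorentz matrix $L(l)$. For an operator $A$ we put

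$$A(x)=U(x)AU(x)^{-1},\qquad A(f)=\int f(x)A(x)\,d^4x,\qquad f_a(x)=f(x-a).$$

Test functions $f$ are real, smooth and of compact support. The Lorentz group acts on four-component operators by

$$(l\circ A)^\mu=L(l)^\mu{}_\nu\,U(l)A^\nu U(l)^{-1}. \tag{2}$$

In terms of $J\equiv J(0)$, the requirements of Ref. [1] are

$$l\circ J=J,\quad U_yJ^\mu U_y^{-1}=(\Lambda_y)^\mu{}_\nu J^\nu,\quad U_\theta J^\mu U_\theta^{-1}=J^\mu,\quad J^{\mu\dagger}=J^\mu, \tag{3}$$

$$[P_\mu,J^\mu]=0,\qquad Q[J]\equiv\int\delta(x^+)J^+(x)\,d^4x=\sum_ie_i\equiv e . \tag{4}$$

Here $U_y$ represents the reflection $\Lambda_y$ of the $y$ axis. The antiunitary operator $U_\theta$ represents ${\cal PT}$ and commutes with $P$ and $U(l)$. Together with Lorentz covariance, these two symmetries are equivalent to ${\cal P}$ and ${\cal T}$.

The *kinematical* transformations are $U_y$, $U_\theta$, the translations with $x^+=0$, and the Lorentz transformations which multiply the null vector $n=(1,0,0,-1)$ by a positive number. In the front form they are the same as for free particles.

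The internal variables, denoted collectively by $k$, are $\xi_i=p_i^+/P^+$ and ${\bf k}_{i\perp}={\bf p}_{i\perp}-\xi_i{\bf P}_\perp$. Kinematical Lorentz transformations and $U_y$ act linearly on $\tilde P$, and their action on $k$ and on the spins does not depend on $\tilde P$.

We use the invariant measure $d\rho(p)=d^2p_\perp dp^+/2(2\pi)^3p^+$. The kernel $A(\tilde P,\tilde P')$ of an operator with respect to $d\rho(P')$ acts on the internal variables, and $Q[A]=A^+(\tilde P,\tilde P)/2P^+$.

## 3 Systems of interacting particles in the front form

Consider $N$ particles with positive masses and arbitrary spins, and let $I$ be a nonempty subset of them. We denote by $M_0$ the free mass of $I$ and by $E=\sum_{i\in I}p_i^0$ its free energy, to be distinguished from $P^0$. The norms

$$\|\varphi\|_{r,s}=\max_{|\alpha|\le r}\ \sup E^s|\partial^\alpha\varphi| , \tag{5}$$

with derivatives taken in the momenta ${\bf p}_i$, define the Schwartz space ${\cal S}$. Until Sect. 7, currents are understood as sesquilinear forms on ${\cal S}$.

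A smooth function is called *tempered* if each of its derivatives is bounded by a power of $E$. Since $1/p_i^+\le{\rm const}\cdot E$, this notion is the same in the variables ${\bf p}_i$, $\tilde p_i$ and $(\tilde P,k)$.

An operator is called *smooth on $I$* if it acts as the identity on the particles outside $I$, and its kernel is a tempered function of the initial and final momenta of $I$. Such a kernel contains no delta functions.

We assume that every $I$ carries a positive-energy front-form representation $U_I$ of the extended Poincaré group. The dynamics is called *regular* if the following three conditions hold.

**(D1)** Every generator has on ${\cal S}$ a cluster expansion

$$G_I=\sum_{I'\subset I}G^c_{I'} , \tag{6}$$

whose one-particle terms are the free generators. For $|I'|\ge2$, $G^c_{I'}$ is a differential operator of order at most one in the total $\tilde P$ of $I'$. The order is zero for $G=P^-$, and in this case we write $G^c_{I'}=V_{I'}$. The coefficients are integral operators in the internal variables, with smooth kernels $g(\tilde P;k,k')$. For every $b$, each derivative of $g$ is bounded by $(M_0M_0')^{-b}$ times a power of $P^++1/P^++|{\bf P}_\perp|$.

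**(D2)** For every $r$ there are $r'$ and $c$ such that, for all real $s$,

$$\|U_I\varphi\|_{r,s}\le C_{r,s}\|\varphi\|_{r',s+c} , \tag{7}$$

uniformly on compact subsets of the Poincaré group.

**(D3)** For each integer $m\ge0$, the operators $E^m$ and $(P^0)^m$ have the same domain and define equivalent norms on it.

Condition (D1) says that the forces are smooth and of short range. The other two say that they do not spoil the regularity of wave functions. All three are verified in Appendix B for Bakamjian–Thomas models [15] with a Schwartz-class interaction.

Appendix A shows that, for a regular dynamics, $U_I$ acts differentiably on ${\cal S}$ and the following rules hold.

**(R1)** If $A$ is smooth on $I_1$ and $I_1\cap I_2\neq\emptyset$, then $G^c_{I_2}A$ and $AG^c_{I_2}$ are smooth on $I_1\cup I_2$.

**(R2)** If $A$ is smooth on $I$, so are $U_IA$ and $AU_I$, uniformly on compact subsets of the group.

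**(R3)** If $A$ is smooth on some subsystem and $\varphi,\psi\in{\cal S}$, then $\langle\varphi|A(x)|\psi\rangle$ decreases faster than any power of $|x|$ on the plane $x^+=0$. This holds uniformly for bounded families of $A,\varphi,\psi$.

The remaining input consists of one-particle currents $j_i$ which have tempered kernels and satisfy Eqs. (3) and (4). Examples are the usual Dirac and Pauli currents with tempered form factors.

## 4 Current conservation

The construction proceeds by induction on the number of particles. For $I=\{i\}$ we set $J_I=J_I^c=j_i$. Let $|I|\ge2$, and suppose that every proper subsystem $I'$ already has a current

$$J_{I'}=\sum_{I''\subset I'}J^c_{I''},\qquad J^c_{I''}\ \text{smooth on}\ I'', \tag{8}$$

which satisfies Eqs. (3) and (4) with respect to $U_{I'}$.

Inverting Eq. (8) expresses $J^c_{I'}$ as an alternating sum of the $J_{I''}$. Hence $J^c_{I'}$ is Hermitian and kinematically covariant, and $Q[J^c_{I'}]=0$ for $|I'|\ge2$. The part of the current of $I$ which is already known is

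$$Z=\sum_{I'\subsetneq I}J^c_{I'},\qquad Q[Z]=e . \tag{9}$$

This operator is in general neither covariant nor conserved, but both defects are smooth on $I$. To see this, let $U(l_t)=e^{itG}$ be a one-parameter Lorentz subgroup, and put

$$\delta A=\frac{d}{dt}\,l_t\circ A\Big|_{t=0}=i[G,A]+\lambda A ,$$

where $\lambda$ is a numerical matrix. Insert Eqs. (6) and (9) into $\delta Z$, and collect the terms according to the set $I'$ of all the particles involved.

For each proper subsystem $I''$, the terms with $I'\subset I''$ add up to $\delta J_{I''}=0$. By induction on $|I'|$, the terms belonging to any one proper $I'$ therefore cancel. The same argument applies to the divergence $D=[P_\mu,Z^\mu]$. What remains is

$$\delta Z=i\sum[G^c_{I_2},J^c_{I_1}],\qquad D=\sum[V_{I_2},J^{c\,+}_{I_1}] , \tag{10}$$

where the sums run over $I_1\ne I$ and $I_1\cup I_2=I$. Terms with disjoint $I_1$ and $I_2$ vanish. The others are smooth on $I$ by (R1).

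Next we integrate $D(x)$ over the plane $x^+=0$. The $V_{I_2}$ commute with the translations in this plane, and only one-particle currents carry charge. Therefore

$$\frac{D(\tilde P,\tilde P)}{2P^+}=\sum\big[V_{I_2},Q[J^c_{I_1}]\big]=\Big[V_I,\sum_ie_i\Big]=0 . \tag{11}$$

Regard the kernel of $D$, at fixed $k$ and $k'$, as a function of $\tilde R=(\tilde P+\tilde P')/2$ and $\tilde q=\tilde P-\tilde P'$. Define an exchange current $X$ by

$$X^+=0,\qquad X^-=-\int_0^1\frac{\partial D}{\partial q^+}(\tilde R,\tau\tilde q)\,d\tau,\qquad X^j=\int_0^1\frac{\partial D}{\partial q^j}(\tilde R,\tau\tilde q)\,d\tau , \tag{12}$$

with $j=x,y$. Since $D$ vanishes at $\tilde q=0$, we obtain

$$[P_\mu,X^\mu]=q^+X^--{\bf q}_\perp\cdot{\bf X}_\perp=-D .$$

The operator $X$ has the following further properties.

- It is smooth on $I$, because the momenta $\tilde R\pm\tau\tilde q/2$ lie on the segment joining $\tilde P'$ to $\tilde P$.
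- It is covariant under kinematical Lorentz transformations and $U_y$. Indeed, $a\cdot X=-\int_0^1(\tilde a\cdot\partial_{\tilde q}D)(\tilde R,\tau\tilde q)\,d\tau$ for any vector $a$. The operator $D$ is invariant, and $\tilde a,\tilde R,\tilde q$ undergo the same linear map.
- It is invariant under $U_\theta$, because $D$ is invariant, $U_\theta$ does not change $\tilde P$, and Eq. (12) has real coefficients.
- It is Hermitian. The relation $D^\dagger=-D$ reads $D(\tilde R,-\tilde q)^\dagger=-D(\tilde R,\tilde q)$, and differentiation in $\tilde q$ removes the minus sign.

Thus $Y=Z+X$ is conserved, Hermitian and kinematically covariant, and $Q[Y]=e$. It lacks only covariance under rotations about the transverse axes.

## 5 Extended Lorentz covariance of the current operator

Since $Y$ is kinematically covariant, $l\circ Y$ depends on $l$ only through the direction of the null vector $\omega=L(l)n$. We denote it by $Y_\omega$. It is homogeneous of degree zero in $\omega$, and $l\circ Y_\omega=Y_{L(l)\omega}$.

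A plain average of $Y_\omega$ over directions would single out a rest frame. This is avoided by the weight $w_\omega=M^2/(\omega\cdot P)^2$. For $\omega=(1,\boldsymbol\omega)$ with $|\boldsymbol\omega|=1$ it satisfies

$$\int\frac{d\Omega_{\boldsymbol\omega}}{4\pi}\,w_\omega=\frac{M^2}{(P^0)^2-{\bf P}^2}=1,\qquad U(l)w_\omega U(l)^{-1}=w_{L(l)\omega}. \tag{13}$$

Note that $w_n=P^-/P^+-{\bf P}_\perp^2/2(P^+)^2$. By (D1), (D2), (R1) and (R2), every $w_\omega$ therefore preserves ${\cal S}$ and the class of operators smooth on $I$.

The current of $I$ is defined by

$$J_I^\mu=\int\frac{d\Omega_{\boldsymbol\omega}}{4\pi}\ \frac12\left\{\frac{M^2}{(\omega\cdot P)^2}\,,\,Y^\mu_\omega\right\}. \tag{14}$$

Let $F(\omega)$ be the integrand. It is homogeneous of degree $-2$, and $l\circ F(\omega)=F(L(l)\omega)$. Write $L(l)\omega=\kappa\omega'$ with $\omega'^0=1$. The aberration formula gives $d\Omega'=\kappa^{-2}d\Omega$, so that

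$$F(L(l)\omega)\,d\Omega=F(\omega')\,d\Omega'.$$

Hence $l\circ J_I=J_I$ for every $l$, including the dynamical rotations.

The other conditions are inherited from $Y$. Each $Y_\omega$ is Hermitian, conserved and invariant under $U_\theta$. Each $w_\omega$ is Hermitian and commutes with $P$ and $U_\theta$. Finally, since $\Lambda_yn=n$, the reflection replaces $F(\omega)$ by $F(\Lambda_y\omega)$, which leaves the integral unchanged.

To continue the induction we must show that $J^c_I\equiv J_I-Z$ is smooth on $I$. By Eq. (13),

$$J_I^c=X+\int\frac{d\Omega_{\boldsymbol\omega}}{4\pi}\,\frac12\{w_\omega,\,Y_\omega-Y\}. \tag{15}$$

Any $\omega$ is reached from $n$ by a rotation $u_t$ about a transverse axis, with $t\le\pi$. Therefore

$$Y_\omega-Y=\int_0^tu_{t'}\circ(\delta Z+\delta X)\,dt' .$$

Here $\delta Z$ is smooth on $I$ by Eq. (10), and $\delta X$ by (R1). By (R2), $Y_\omega-Y$ is smooth on $I$ uniformly in $\boldsymbol\omega$. The integral in Eq. (15) runs over a compact set, so $J^c_I$ is smooth on $I$.

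Eq. (13) also shows that the average leaves $Y$ unchanged whenever $Y$ is already covariant.

## 6 Charge operator and cluster separability

The charge of $Y_\omega$ is known on the plane $\omega\cdot x=0$, whereas Eq. (4) refers to the plane $n\cdot x=0$. To compare the two, consider for $\varphi,\psi\in{\cal S}$ the smooth, divergence-free field $y^\mu(x)=\langle\varphi|Y^\mu(x)|\psi\rangle$.

Every $x$ with $x^2\le0$ can be written as $L(u)x'$, with $u\in SU(2)$ and $x'^+=0$. Then

$$y(x)=L(u)\,\big\langle U(u)^{-1}\varphi\big|(u^{-1}\circ Y)(x')\big|U(u)^{-1}\psi\big\rangle .$$

By Sect. 5, $u^{-1}\circ Y$ is a sum of smooth operators, uniformly in $u$. Rule (R3) then shows that $y$ decreases faster than any power throughout the region $x^2\le0$.

The function $\vartheta(\omega\cdot x)-\vartheta(n\cdot x)$, where $\vartheta$ is the step function, vanishes for time-like $x$. Its product with $y^\mu$ is therefore rapidly decreasing, and the divergence of this product integrates to zero:

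$$\int\delta(\omega\cdot x)\,\omega\cdot y\ d^4x=\int\delta(n\cdot x)\,n\cdot y\ d^4x=e\,\langle\varphi|\psi\rangle . \tag{16}$$

So $Y$ has charge $e$ on every null plane. Rotating back, $Q[Y_\omega]=e$ for all $\omega$. Since $w_\omega$ commutes with translations, Eqs. (13) and (14) give $Q[J_I]=e$. This completes the induction.

We now turn to cluster separability. Let $I$ be divided into two clusters $I_1$ and $I_2$.

Suppose first that the interaction between them is switched off, so that $U_I=U_{I_1}\otimes U_{I_2}$. By induction, $J^c_{I'}=0$ for every proper $I'$ which meets both clusters. Then $Z=J_{I_1}+J_{I_2}$, which is covariant and conserved. Hence $X=0$, the average has no effect, and $J_I=J_{I_1}+J_{I_2}$. In particular, without interactions one recovers $\sum_ij_i$.

Suppose instead that the interaction is kept, and let $T_a$ translate the particles of $I_1$ by a vector $a$ with $a^+=0$. For $x^+=0$, the operator $J_I(x)-J_{I_1}(x)-J_{I_2}(x)$ is the sum of those $J^c_{I'}(x)$ which meet both clusters.

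Between $T_a\varphi$ and $T_a\psi$, each such term is the integral of a Schwartz function multiplied by $\exp[iq_1\cdot(x-a)+iq_2\cdot x]$. Here $q_1$ and $q_2$ are the momenta transferred to the two clusters. The integral decreases rapidly in both $x-a$ and $x$. Hence, for every $r$,

$$\sup_{x^+=0}\big|\langle T_a\varphi|J_I(x)-J_{I_1}(x)-J_{I_2}(x)|T_a\psi\rangle\big|\le C_r(1+|a|)^{-r}. \tag{17}$$

All the steps are symmetric under permutations, so identical particles need no separate treatment. The $e_i$ may also be isospin matrices, provided the total charge of each subsystem commutes with its generators.

## 7 Matrix elements and commutators of the current operator

Let $\chi$ and $\chi'$ be bound states with Schwartz internal wave functions. The contribution of $J^c_{I'}$ to $\langle\chi|J(\tilde P,\tilde P')|\chi'\rangle$ is the integral of a tempered kernel against $\bar\chi\chi'$. The wave functions vanish to infinite order as any $\xi_i\to0$, so they can be extended by zero and the integral differentiated freely.

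The matrix element is therefore infinitely differentiable in $\tilde P$ and $\tilde P'$. In the Breit frame it gives the auxiliary operators of Ref. [1]. These have no singularity at $K=0$ or at $q^+=0$, so all radii and multipole moments are finite.

The commutator of two smeared currents is estimated in three steps.

*First, smearing preserves the cluster expansion.* Define $C_{I'}(x)$ by $J_I(x)=\sum_{I'\subset I}C_{I'}(x)$, imposed for all subsystems $I$. Kinematical translations only multiply the kernels by phases. For $t=x^+$, the argument leading to Eq. (10) gives

$$\frac{dC_I}{dt}=i[P_I^-,C_I]+S(t),\qquad S(t)=i\sum[V_{I_2},C_{I_1}(t)],$$

with the same range of summation as there. Consequently

$$C_I(t)=e^{iP^-t}J^c_Ie^{-iP^-t}+\int_0^te^{iP^-(t-t')}S(t')e^{-iP^-(t-t')}dt' . \tag{18}$$

By induction and rules (R1) and (R2), $C_I(x)$ is smooth on $I$, uniformly for bounded $x$. Thus $J(f)=\sum B_{I'}$, with $B_{I'}=\int f(x)C_{I'}(x)\,d^4x$ smooth on $I'$.

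*Second, the smeared current is an operator.* A smooth operator multiplied on both sides by a sufficiently high power of $E^{-1}$ is bounded. By (D3), $(P^0)^{-s_0}J(f)(P^0)^{-s_0}$ is then bounded for some integer $s_0$ independent of $f$.

The identity $P^0J(f)=J(f)P^0+iJ(\partial_0f)$ moves any number of factors $P^0$ from left to right. Moving $m+s_0$ of them and using (D3) again, we find

$$\|E^mJ(f)\psi\|\le C_m\|E^{m+2s_0}\psi\|,\qquad m=0,1,\dots \tag{19}$$

So $J(f)$ maps the common domain of all powers of $E$ into itself. Each $B_{I'}$ is an alternating sum of subsystem currents, which commute with the energy of the spectators. Hence $B_{I'}$ also obeys Eq. (19), with $E$ the total free energy.

*Third, overlapping terms decouple at large distance.* Let $B_1$ be a term of $J^\mu(f)$, smooth on $I_1$, and $B_2$ a term of $J^\nu(g)$, smooth on $I_2$. Let $a$ be a transverse vector with $|a|\ge1$. If $I_1$ and $I_2$ are disjoint, $B_1(a)$ commutes with $B_2$.

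Otherwise, insert between the two factors $1=\zeta+(1-\zeta)$. Here $\zeta$ is a smooth cutoff in the free energy of the particles of $I_1\cap I_2$, equal to one below $\Lambda\ge1$ and to zero above $2\Lambda$. The operator $B_1(a)\zeta B_2$ has a kernel on $I_1\cup I_2$. Apart from external phases, this kernel is an integral over the momenta $p_i''$ of the shared particles, and $a$ enters only through $\exp(-i\sum p_i''\cdot a)$.

Integrating by parts $r$ times in one ${\bf p}''_{i\perp}$ bounds the kernel by $C|a|^{-r}(\Lambda EE')^{\sigma}$, where $\sigma>0$ depends on $r$. The term with $1-\zeta$ is bounded by Eq. (19). For any $m$ and sufficiently large $s$ we obtain

$$\|E^{-s}B_1(a)\zeta B_2E^{-s}\|\le C|a|^{-r}\Lambda^{\sigma},\qquad\|E^{-s}B_1(a)(1-\zeta)B_2E^{-s}\|\le C\Lambda^{-m}. \tag{20}$$

With $\Lambda=|a|^{1/\sigma}$ and $m\ge r\sigma$, both terms are $O(|a|^{1-r})$. The opposite order of the factors is treated by taking adjoints.

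Finally, any spatial vector $a$ can be rotated into the transverse plane. The current is covariant, $P^0$ is invariant, and the rotated test functions form a bounded family. Collecting the results of Sects. 4–7, we arrive at the following statement.

**Result I.** *For a regular dynamics and any number of particles, Eqs. (9), (12) and (14) define a current with these properties.*

1. *It satisfies Eqs. (3) and (4).*
2. *It is additive for noninteracting clusters, and obeys Eq. (17) for interacting ones.*
3. *Its matrix elements between bound states with Schwartz wave functions are infinitely differentiable in the momenta.*
4. *For all test functions $f,g$ and every $r$ there are $s$ and $C$ such that, for all $a=(0,{\bf a})$,*

$$\big\|(P^0)^{-s}\,[J^\mu(f_a),J^\nu(g)]\,(P^0)^{-s}\big\|\le C(1+|{\bf a}|)^{-r}. \tag{21}$$

The bound (21) is uniform over all states of bounded energy. In particular it covers states with one cluster near each of the two points.

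## 8 Strict locality

We now ask whether the commutator can vanish exactly beyond some distance. In this section the assumptions of Sect. 3 are dropped. We use only a continuous unitary representation $U(x)$ of the translations, with spectrum in the closed forward cone. Self-adjoint operators are said to commute if their spectral projections do. For bounded operators this is the vanishing of the commutator.

Let $A$ be self-adjoint, and suppose that $A(x)$ commutes with $A$ for $|{\bf x}|>|x^0|+R$. Let $\psi$ be a unit vector in the domain of $P^0$ and of all $A(x)$. Suppose that, for one sequence of spatial vectors $a_m\to\infty$,

$$\lim_{m\to\infty}\|A(x+a_m)\psi\|=0\qquad\text{for every }x . \tag{22}$$

We shall show that $A(x)\psi=0$ for all $x$. Fix a test function $g\ge0$ with $\int g=1$, positive exactly on the open Euclidean unit ball.

*The energy bounds the gradient of any local expectation value.* Let $B$ be self-adjoint with $\|B\|\le1$, and let $B(x)$ commute with $B$ for $|{\bf x}|>|x^0|+R_1$. Put $\bar B=B(g)$ and $F(x)=\langle\psi|\bar B(x)|\psi\rangle$.

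Take $\eta=(1,\pm{\bf e}_j)$, so that $\eta\cdot P\ge0$. For a real $h\in C_0^\infty({\mathbb R}^3)$ define

$$W=\int h({\bf a})\bar B(0,{\bf a})\,d^3a,\qquad W'=i[\eta\cdot P,W]=\int h({\bf a})\,(\eta\cdot\partial\bar B)(0,{\bf a})\,d^3a .$$

Both operators are bounded, and the translates of $W$ are differentiable in norm. Hence $e^{i\lambda W}$ preserves the domain of $\eta\cdot P$. Taylor's formula in $\lambda$ gives, for all real $\lambda$,

$$0\le\langle e^{-i\lambda W}(\eta\cdot P)e^{i\lambda W}\rangle\le\langle\eta\cdot P\rangle+\lambda\langle W'\rangle+\tfrac12\lambda^2\|[W',W]\| , \tag{23}$$

where the expectation values refer to $\psi$. It follows that $\langle W'\rangle^2\le2\langle\eta\cdot P\rangle\,\|[W',W]\|$.

In the double integral for $[W',W]$, only points with $|{\bf a}-{\bf a}'|\le R_1+4$ contribute. If $v$ is the volume of a ball of this radius, the Schwarz inequality gives

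$$\|[W',W]\|\le2v\,\|\eta\cdot\partial g\|_1\,\|h\|_2^2 .$$

On the other hand $\langle W'\rangle=\int h\,\eta\cdot\partial F\,d^3a$, and $h$ is arbitrary. So $\eta\cdot\partial F$ is square integrable on the plane $x^0=0$. Subtracting the two choices of sign in $\eta$, and using $\langle\eta\cdot P\rangle\le2\langle P^0\rangle$, we find

$$\int|\nabla F(0,{\bf a})|^2\,d^3a\le c\,\langle P^0\rangle . \tag{24}$$

The constant $c$ depends on $g$ and $R_1$, but not on $B$.

We use the Sobolev inequality in the following form [16]: if $\nabla F\in L^2({\mathbb R}^3)$, there is a constant $F_\infty$ with $\|F-F_\infty\|_6\le c_S\|\nabla F\|_2$. Our $F$ has a bounded gradient, so $F-F_\infty$ is uniformly continuous and tends to zero at infinity. If $F(a_m)\to0$, then $F_\infty=0$, and

$$\int|F(0,{\bf a})|^6\,d^3a\le c'\,\langle P^0\rangle^3 , \tag{25}$$

with $c'$ again independent of $B$.

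*The bound is applied to a family of increasingly sensitive operators.* Define

$$C=A^2(1+A^2)^{-1},\qquad T=C(g),\qquad B_\tau=1-e^{-\tau T}\quad(\tau>0).$$

All the $B_\tau$ satisfy the above hypotheses with the same $R_1=R+4$. Let $F_\tau$ be the corresponding functions. We have $0\le B_\tau\le\tau T$ and $\langle C(x)\rangle\le\min(1,\|A(x)\psi\|^2)$. Eq. (22) and dominated convergence therefore give $F_\tau(a_m)\to0$. So Eq. (25) holds for every $F_\tau$, with one and the same constant.

As $\tau\to\infty$, $B_\tau$ increases strongly to $1-\Pi$, where $\Pi$ projects onto the kernel of $T$. A vector $\phi$ lies in this kernel if and only if $C\,U(-x)\phi=0$ for all $x$ in the unit ball.

By the spectrum condition, $U(-x)\phi$ is the boundary value of a function analytic in a tube. If $C\,U(-x)\phi$ vanishes on an open set, it therefore vanishes for all $x$. This is the Reeh–Schlieder argument [17]. The kernel of $T$ is thus translation invariant, and $\Pi(x)=\Pi$.

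Consequently $F_\tau$ increases pointwise to the constant $\langle\psi|1-\Pi|\psi\rangle$. By monotone convergence this constant satisfies Eq. (25), so it is zero. Hence $\Pi\psi=\psi$, that is, $C(x)\psi=0$ for all $x$. Since $C(x)$ and $A(x)$ have the same kernel, $A(x)\psi=0$.

It remains to see when a current obeys Eq. (22). In Ref. [1] the current is represented by a kernel acting in the internal Hilbert space. After smearing, this reads

$$(J^\mu(f)\psi)(\tilde P)=\int J_f^\mu(\tilde P,\tilde P')\,\psi(\tilde P')\,d\rho(P') . \tag{26}$$

We say that $J$ is *of kernel type on $\psi$* if, for every $f$, the integral $\int\|J^\mu_f(\tilde P,\tilde P')\psi(\tilde P')\|\,d\rho(P')$ is square integrable in $\tilde P$.

A transverse translation multiplies the integrand in Eq. (26) by $e^{i(P-P')\cdot a}$. The Riemann–Lebesgue lemma and dominated convergence then give Eq. (22) for $A=J^\mu(f)$.

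Eq. (22) also holds, on all of ${\cal S}$, for any current of the form (8) in a regular dynamics. For each $B_{I'}$, the part of $B_{I'}(a)\psi$ in which the energy of $I'$ is below $\Lambda$ tends to zero by the same lemma. The rest is $O(1/\Lambda)$ uniformly in $a$, by Eq. (19). We have thus established the following statement.

**Result II.** *Consider any system obeying the spectrum condition. Let the operators $J^\mu(f)$ be self-adjoint and translation covariant. Suppose that $J^\mu(f)$ and $J^\mu(f_x)$ commute for $|{\bf x}|>|x^0|+R_f$, with some finite $R_f$.*

*If every $J^\mu(f)$ satisfies Eq. (22) on a vector $\psi$ in the domain of $P^0$, then $J^\mu(f)\psi=0$ for all $f$. This applies in particular when $J$ is of kernel type on $\psi$. If the hypothesis holds on a dense set of such vectors, then $J=0$.*

For a charged system, a single state on which $J$ is of kernel type already excludes locality. The number of constituents may be finite or infinite, and the interaction may be confining.

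Condition (22) cannot be dropped. The Dirac current in Fock space is local, and it violates Eq. (22) by creating pairs in empty space.

## 9 Conclusion

The two requirements left open in Ref. [1] have different answers. Cluster separability can be added to Poincaré, ${\cal P}$ and ${\cal T}$ covariance, Hermiticity, conservation and charge normalization. This takes one integral along a segment, Eq. (12), and one average over a sphere, Eq. (14). The mass operator need not be diagonalized. The resulting many-body currents have smooth kernels, and the commutator obeys Eq. (21).

Strict locality cannot be added, even with a finite range of violation. It therefore cannot serve to select among the solutions of Ref. [1] which are of kernel type.

These results have the following limits.

- The assumptions of Result I are verified here for two-body Bakamjian–Thomas models with Schwartz interactions, and for their analogues with a single $N$-body force. For three or more particles with pair forces they remain hypotheses on the dynamics. We have not checked them for the representations of Ref. [3].
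- Result I does not cover confining forces.
- The current is not unique. At the last step of the induction one may add any smooth term which satisfies Eq. (3), is conserved and carries no charge.
- For unbounded currents, Result II concerns commuting spectral projections, and not merely commutators vanishing on a domain.
- The best possible rate of decrease in Eq. (21) is not determined.

## Appendix A

In this appendix the rules of Sect. 3 are proved.

For (R1), the case $|I_2|=1$ is immediate, since the free generators are differential operators with tempered coefficients. Let $|I_2|\ge2$ and $O=I_1\cap I_2$. A derivative in $\tilde P$ can be moved to the left of the coefficient, where it acts on external momenta. So it suffices to consider an operator of order zero. Up to a tempered factor, the kernel of $G^c_{I_2}A$ is

$$\int\prod_{i\in O}d\rho(p_i'')\ \delta^3\Big(\tilde P_{I_2}-\sum_{O}\tilde p_i''-\sum_{I_2\setminus O}\tilde p_i'\Big)\,g(\tilde P_{I_2};k,k'')\,A(p''_O,p_{I_1\setminus O};p'_{I_1}) . \tag{A.1}$$

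The delta function removes one integration. For the subsystem $I_2$ we have $M_0''^2\ge m_i^2/\xi_i''$ and $E''\le{\rm const}\cdot M_0''^2E$. Moreover $g$ decreases faster than any power of $M_0''$.

The integrand, extended by zero across $\xi_i''=0$, is therefore smooth. Each of its derivatives is bounded by an arbitrarily high power of $1/E''$ times a power of the external energies. Hence Eq. (A.1) is tempered. The product $AG^c_{I_2}$ follows by taking adjoints.

For (R2), the estimate (7) with negative $s$ extends $U_I$ to tempered functions, by approximation with cutoffs. Apply it to the kernel of $A$ as a function of the final momenta, with the initial momenta as parameters. Difference quotients in the parameters converge in the norms (5) for sufficiently negative $s$. So derivatives in the parameters commute with $U_I$, and the result is tempered. Again $AU_I$ follows by taking adjoints.

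For (R3), the product of $\bar\varphi$, the kernel of $A$, $\psi$ and the density of the measure, extended by zero to negative plus components, is a Schwartz function of the variables $\tilde p_i$ and $\tilde p_i'$. The matrix element is a restriction of its Fourier transform.

Finally, the generators preserve ${\cal S}$ by (D1), and $e^{itG}\varphi-\varphi=i\int_0^te^{it'G}G\varphi\,dt'$. By (D2), $e^{itG}\varphi$ is continuous in every norm (5). Applying this to $G\varphi$ shows that it is also differentiable.

## Appendix B

In this appendix (D1)–(D3) are verified for Bakamjian–Thomas models. The proper subsystems are free, and the interacting generators are [1]

$$P^-=\frac{M^2+{\bf P}_\perp^2}{2P^+},\qquad M^{-j}=-i\Big(P^j\frac{\partial}{\partial P^+}+P^-\frac{\partial}{\partial P^j}\Big)-\frac{\epsilon_{jl}}{P^+}\big(MS_0^l+P^lS_0^z\big), \tag{B.1}$$

with $M=M_0+v\ge\mu>0$. The Hermitian operator $v$ has a Schwartz kernel in the internal three-momenta. It commutes with the free spin ${\bf S}_0$ and with the discrete symmetries.

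For every integer $m\ge0$, $M^m-M_0^m$ has a Schwartz kernel. The operator ${\bf S}_0$ is a differential operator with tempered coefficients. This gives (D1).

At fixed $\tilde P$ one has $P^0=\alpha+\beta M^2$ and $E=\alpha+\beta M_0^2$, with $\alpha,\beta>0$. The norms $\|M^{2m}\chi\|$ and $\|M_0^{2m}\chi\|$ are equivalent, because the two operators are bounded below by positive numbers and differ by a bounded operator. This gives (D3).

For (D2), iterate Duhamel's formula:

$$e^{iMt}-e^{iM_0t}=i\int e^{iM_0t_1}v\,e^{iM_0t_2}-\int e^{iM_0t_1}\,v\,e^{iMt_2}v\,e^{iM_0t_3},$$

where the integrals run over the simplices $\sum t_i=t$. The kernel of $ve^{iMt_2}v$ is Schwartz uniformly in $t_2$. For an integer $\sigma\ge0$ put

$$\Gamma_\sigma(t)=M^\sigma e^{iMt}-M_0^\sigma e^{iM_0t}.$$

Its kernel then satisfies, for all $b$,

$$|\partial_k^\gamma\Gamma_\sigma(t;k,k')|\le C(1+|t|)^{|\gamma|+2}(M_0M_0')^{-b}. \tag{B.2}$$

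Let $\Phi(m)$ represent a given Poincaré transformation when $M$ in Eq. (B.1) is replaced by a number $m$. It consists of a phase, a Wigner rotation generated by ${\bf S}_0$, and the change of $\tilde P$ appropriate to mass $m$. It commutes with $M$ and $M_0$. The interacting and free representations, $U$ and $U_0$, result from substituting $M$ and $M_0$ for $m$.

Restrict $m$ to a half-line of positive numbers containing a neighbourhood of both spectra. The free energies before and after the change of $\tilde P$ differ at most by a factor ${\rm const}\cdot(mM_0)^4$. By the chain rule, the derivatives of $\Phi(m)\varphi$ in $(m,\tilde P,k)$ up to order $r'=2r+4$ are therefore bounded by

$$C\,\|\varphi\|_{r',s+c}\,E^{-s}(mM_0)^{b}.$$

Here $c$ depends only on $r$, while $b$ depends on $r$ and $s$.

Choose $\sigma\ge b+2$, and cut off smoothly in $m$ below both spectra. We can then write $m^{-\sigma}\Phi(m)\varphi=\int e^{imt}\Psi(t)\,dt$. Integrating by parts $r+4$ times in $m$, the derivatives of $\Psi(t)$ up to order $r$ are bounded by

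$$C(1+|t|)^{-r-4}\,\|\varphi\|_{r',s+c}\,E^{-s}M_0^b .$$

Substituting the two mass operators gives

$$(U-U_0)\varphi=\int\Gamma_\sigma(t)\Psi(t)\,dt . \tag{B.3}$$

By Eq. (B.2) this integral converges together with its derivatives up to order $r$. The kernel $\Gamma_\sigma$ absorbs the powers of $M_0$ and the ratio of the initial and final free energies. Passing to the variables ${\bf p}_i$ costs a power of $E$ which depends only on $r$.

Thus $U-U_0$ satisfies Eq. (7). So does $U_0$, which is a change of variables with tempered multipliers. All the constants are uniform on compact subsets of the group, and (D2) follows.

A bound state with mass $M_b<\sum m_i$ obeys $\chi=-(M_0-M_b)^{-1}v\chi$. It is therefore a Schwartz function, as required in Sect. 7.
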